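\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{times}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{\overline\Omega}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{On Hydrodynamic Dispersion in Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global existence, regularity and uniqueness for three dimensional variable density flow in porous media with Bear--Scheidegger dispersion. The data are of arbitrary size and the viscosity may vary by a factor of up to $5/3$. For general viscosities, continuous weak solutions are shown to be regular.
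\end{abstract}

\maketitle

\section{Introduction}

The intrusion of salt water into an aquifer and the displacement of oil by a solvent are both described by a concentration $c\in[0,1]$, carried by a fluid that fills a porous region $\Om\subset\R^3$ \cite{Be,Pe}. Pressure and gravity are balanced by friction in the pores. This gives Darcy's law
\be\label{darcy}
u=-\frac{K}{\mu(c)}\big(\na p-\rho(c)g\big),
\ee
where $K$ is the permeability, $\mu$ the viscosity, $\rho$ the density and $g$ the acceleration of gravity. Fluid is injected at rate $q^+$ and extracted at rate $q^-$, so that
\be\label{div}
\na\cdot u=q^+-q^-.
\ee
If $\Phi$ is the porosity and $\widehat c$ the injected concentration, conservation of the solute reads
\be\label{conc}
\Phi\,\pa_tc+u\cdot\na c-\na\cdot(D(u)\na c)=q^+(\widehat c-c).
\ee
The solute spreads by molecular diffusion and also by the variation of the velocity from pore to pore. The two effects are combined in the Bear--Scheidegger tensor \cite{Be,Sc}
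\be\label{BS}
D(u)=\Phi\Big((d_m+d_t|u|)I+(d_l-d_t)\frac{u\otimes u}{|u|}\Big),
\ee
with positive constants $d_m,d_l,d_t$. The boundary, with normal $\nu$, is impermeable, and the initial concentration is given:
\be\label{bc}
u\cdot\nu=0,\qquad D(u)\na c\cdot\nu=0\quad\text{on }\pa\Om,\qquad c(\cdot,0)=c_0 .
\ee

The diffusion grows linearly with $|u|$, and Darcy's law does not bound $u$ by the maximum of $c$, even when $\mu$ is constant. Thus \eqref{conc} is not a priori uniformly parabolic. Global weak solutions were constructed in \cite{CDL,Fe} in two dimensions and in \cite{CE} in three dimensions; see \cite{DT} for point wells and \cite{Mi} for steady flows. Uniqueness is known for solutions that are assumed to be more regular \cite{Fe,CE}, and the error analysis of numerical methods rests on such assumptions \cite{DEW,LS}. The closest regularity result is that of Xu \cite{Xu}, who obtained global Lipschitz solutions for constant viscosity in two dimensions, using an identity special to $2\times2$ matrices. In three dimensions, the regularity and uniqueness of large weak solutions have to our knowledge remained open, also for constant viscosity.

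In this paper we solve this problem under the condition
\be\label{ratio}
\max_{[0,1]}\mu\le\tfrac53\min_{[0,1]}\mu .
\ee
We show that every weak solution has H\"older continuous velocity and concentration gradient at positive times, up to the boundary and uniformly for large time. For $C^2$ initial data satisfying the boundary condition, the weak solution is unique. No restriction is placed on the size of the data, the density contrast, the well rates or the dispersivities. This settles the case of density driven flow at constant viscosity, and it covers sea water, whose viscosity exceeds that of fresh water by less than ten percent. We do not settle the case of larger viscosity ratios, which occurs in oil recovery. There we prove that a singularity requires the viscosity to vary by a factor larger than $5/3$ over arbitrarily short distances.

Our setting resembles that of Abdo and Ignatova \cite{AI} on electroconvection in porous media (see \cite{GR} for large data in that model). There Darcy's law makes the velocity a nonlinear and nonlocal function of order zero of the scalar, and the equation is $L^\infty$-critical. They replace $L^\infty$ by a dyadic norm in which the Leray projector is bounded and close a perturbative estimate in that norm. They also show that H\"older continuity of the scalar implies smoothness. The present system is critical in the same way. At large velocities its principal part is invariant under
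\[
c\mapsto c(\lambda x,\kappa\lambda^2t),\qquad u\mapsto\kappa\,u(\lambda x,\kappa\lambda^2t),\qquad\kappa,\lambda>0,
\]
and again a H\"older bound on $c$ suffices. We prove a perturbative estimate in an $L^2$ norm with a power weight. Only the variation of the viscosity needs to be small, and the norm of the projection onto gradients can be computed, which produces the number $5/3$. The outcome is a \emph{lower} bound: a large velocity cannot decay quickly toward a point. From it we deduce that $1+|u|$ supports a Poincar\'e inequality, and then that $c$ is H\"older continuous.

Several tools are borrowed. Estimates with power weights are classical \cite{Kon,Kos}. The passage from doubling to Muckenhoupt weights follows \cite{GL}, and the use of medians follows \cite{St}. The H\"older estimate uses the methods of De Giorgi and Moser in intrinsic cylinders \cite{DB}. Degenerate equations with $A_2$ weights are treated in \cite{FKS,CS,GW}. Those results do not apply here, because our weight is not known to be in $A_2$ and has no a priori regularity in time.

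Section~\ref{prelim} contains the assumptions and the linear estimates we need. The lower bound on the velocity is proved in section~\ref{weight}, and the Poincar\'e inequality in section~\ref{poin}. Section~\ref{holder} gives the H\"older estimate. We prove the regularity criterion for general viscosities in section~\ref{regu}, and the main result, Theorem~\ref{main}, in section~\ref{glob}. Two computations are left to the appendices.

\section{Preliminaries}\label{prelim}

The domain $\Om$ is bounded, connected and smooth. We assume that $\Phi\in C^1(\bO)$ is positive, that $K\in C^1(\bO)$ is a symmetric positive definite matrix, that $\mu>0$ and $\rho$ are Lipschitz on $[0,1]$, and that $g$ is a constant vector. The rates $q^\pm\ge0$ are bounded and Lipschitz on $\bO\times[0,\infty)$, and $q=q^+-q^-$ has mean zero at each time. We call these objects, together with $d_m,d_l,d_t$, the \emph{structure}. The functions $\widehat c$ and $c_0$ are measurable with values in $[0,1]$. We say that $c_0$ is \emph{regular} if in addition $c_0\in C^2(\bO)$ and $\pa_\nu c_0=0$.

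The tensor $D$ is Lipschitz in $u$ and satisfies
\be\label{Dbound}
C^{-1}(1+|u|)I\le D(u)\le C(1+|u|)I .
\ee
Where $u\cdot\nu=0$, the vector $D(u)\nu$ is a positive multiple of $\nu$. Hence regular initial data are compatible with \eqref{bc}.

For measurable $c$ with values in $[0,1]$, the Lax--Milgram lemma gives at each time a unique solution $u=u[c]$ of \eqref{darcy}, \eqref{div} with $u\cdot\nu=0$, and
\be\label{L2}
\|u\|_{L^2}+\|\na p\|_{L^2}\le C .
\ee
If $u_i$ corresponds to $(c_i,q_i)$, then testing the difference of the equations with $p_1-p_2$ gives
\be\label{stab}
\|u_1-u_2\|_{L^2}\le C(1+\|u_2\|_{L^\infty})\|c_1-c_2\|_{L^2}+C\|q_1-q_2\|_{L^2}.
\ee

\begin{defi}
Let $u\in L^\infty(0,T;L^2(\Om))$. A function $c$ with values in $[0,1]$ is a weak solution of \eqref{conc} with velocity $u$ if $(1+|u|)^{1/2}\na c\in L^2(\Om\times(0,T))$ and
\[
\int_0^T\!\!\int_\Om\Big(-\Phi c\,\pa_t\varphi+D(u)\na c\cdot\na\varphi+\big(u\cdot\na c-q^+(\widehat c-c)\big)\varphi\Big)=\int_\Om\Phi c_0\,\varphi(\cdot,0)
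\]
for all Lipschitz $\varphi$ with compact support in $\bO\times[0,T)$. It is a weak solution of \eqref{darcy}--\eqref{bc} if moreover $u=u[c]$. It is global if this holds for every $T$.
\end{defi}

We write $B_r(x)$ for balls, $B_r=B_r(0)$, and $MB$ for the concentric dilate of $B$. For a weight $w$ we put $w(E)=\int_Ew$ and $w_B=\fint_Bw$. The following facts are known.

\begin{prop}\label{known}\
\begin{enumerate}
\item \cite{CF} Let $w>0$ satisfy $(\fint_Bw^2)^{1/2}\le C_0w_B$ for all balls $B\subset B_4$. If $B\subset B_1$ is a ball and $E\subset B$ has $|E|\ge|B|/16$, then $w(B)\le Cw(E)$, with $C$ depending only on $C_0$.
\item \cite{CM} If $B$ is a ball and $V\in L^2(B)$, there is $\psi\in H^1(B)$ with $\|V-\na\psi\|_{L^2(B)}\le C_B\|\curl V\|_{H^{-1}(B)}$.
\item \cite{L2} Let $\beta\in(0,1)$, let $A,F\in C^\beta(\bO)$ with $A$ uniformly positive definite, and let $h$ be bounded. A weak solution of $\na\cdot(A\na p+F)=h$, $(A\na p+F)\cdot\nu=0$, has $\na p\in C^\beta(\bO)$.
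\item \cite{L1} Let $A$ be H\"older continuous and uniformly positive definite on $\bO\times[t_1,t_2]$, and let $b,f$ be bounded. A bounded weak solution of $\pa_tc-\na\cdot(A\na c)+b\cdot\na c=f$, $A\na c\cdot\nu=0$, has H\"older continuous gradient on $\bO\times[t_1+\delta,t_2]$ for $\delta>0$. One may take $\delta=0$ if $c(\cdot,t_1)$ is $C^2$ and satisfies the boundary condition.
\end{enumerate}
In (3) and (4) the bounds depend only on $\Om$, $\delta$, the ellipticity and the norms in the hypotheses.
\end{prop}

We fix two exponents and define the corresponding norms:
\[
\gamma_1=0.42,\qquad\gamma_2=0.43,\qquad\|G\|_\gamma^2=\int_{\R^3}|G|^2|x|^{-3-2\gamma}dx .
\]
Both exponents lie between $0$ and $1$, the two lowest orders of vanishing of a harmonic gradient. The next estimate bounds the projection onto gradients in these norms. Its proof is given in Appendix A.

\begin{prop}\label{mellin}
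Let $\gamma\in\{\gamma_1,\gamma_2\}$. Let $\psi\in H^1_{loc}(\R^3)$ vanish near the origin and be constant near infinity, and let $G\in L^2$ have compact support in $\R^3\setminus\{0\}$. If $\Delta\psi=\na\cdot G$, then
\be
\|\na\psi\|_\gamma^2\le15.5\,\|G\|_\gamma^2 .
\ee
\end{prop}

The value of $C$ is not the same at each occurrence. In sections~\ref{weight} and \ref{poin} it is an absolute constant.

\section{A Lower Bound for the Darcy Velocity}\label{weight}

In this section we consider weak solutions of
\be\label{ell}
\na\cdot(A\na p+F)=0,\qquad|A-I|\le0.253,
\ee
where $A$ is a measurable matrix and $|\cdot|$ is the operator norm. We write $U(p;B)=(\fint_B|\na p|^2)^{1/2}$.

\begin{lem}\label{three}
Let $\gamma\in\{\gamma_1,\gamma_2\}$, let $p\in H^1(B_{R_0})$ solve \eqref{ell} with $|F|\le N$, and put $U_r=U(p;B_r)$. Then, for $0<r\le R\le R_0$,
\be\label{threeball}
U_R\le C\Big(\frac Rr\Big)^\gamma(U_r+N)+C\Big(\frac R{R_0}\Big)^\gamma U_{R_0}.
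\ee
\end{lem}

\noindent\textbf{Proof:} We may assume $R\le R_0/2$. Let $\zeta_1$ be a smooth function equal to $0$ on $B_{r/2}$ and to $1$ outside $B_r$, with $|\na\zeta_1|\le C/r$. Let $\zeta_2\in C_c^\infty(B_{R_0})$ equal $1$ on $B_{R_0/2}$, with $|\na\zeta_2|\le C/R_0$. Both take values in $[0,1]$. Let $k_1,k_2$ be the means of $p$ on $B_r$ and $B_{R_0}$, and set
\[
\psi=\zeta_1(p-k_1)-(1-\zeta_2)(p-k_2).
\]
This function vanishes near the origin and extends by the constant $k_2-k_1$ outside $B_{R_0}$. With $\zeta=\zeta_1+\zeta_2-1$ and $V=A\na p+F$, we have
\[
A\na\psi=\zeta V-\zeta F+\sum_{i=1}^2(p-k_i)A\na\zeta_i,\qquad\na\cdot(\zeta V)=\sum_{i=1}^2V\cdot\na\zeta_i .
\]
Each $V\cdot\na\zeta_i$ has integral zero, because $V$ is divergence free in $B_{R_0}$. It is supported in the annulus $S_i$, where $S_1=B_r\setminus B_{r/2}$ and $S_2=B_{R_0}\setminus B_{R_0/2}$. Solving a Neumann problem in $S_i$, we write $V\cdot\na\zeta_i=\na\cdot H_i$, with $H_i=0$ outside $S_i$ and $\|H_i\|_{L^2}\le C\|V\|_{L^2(S_i)}$. Therefore
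\[
\Delta\psi=\na\cdot\big((I-A)\na\psi+G\big),\qquad G=H_1+H_2-\zeta F+\sum_{i=1}^2(p-k_i)A\na\zeta_i .
\]
Poincar\'e's inequality gives
\[
\|G\|_\gamma\le Cr^{-\gamma}(U_r+N)+CR_0^{-\gamma}U_{R_0}.
\]
Since $15.5\,(0.253)^2<1$, Proposition~\ref{mellin} allows us to absorb the term $(I-A)\na\psi$, and $\|\na\psi\|_\gamma\le C\|G\|_\gamma$. On $B_R\setminus B_r$ we have $\na\psi=\na p$. Hence $U_R\le U_r+CR^\gamma\|\na\psi\|_\gamma$, which is \eqref{threeball}. \qed

\begin{lem}\label{wlem}
Let $\gamma\in\{\gamma_1,\gamma_2\}$ and $R_0\ge16$. Let $p\in H^1(B_{R_0})$ solve \eqref{ell}, and let $N>0$ satisfy $N\ge\|F\|_{L^\infty}$ and $N\ge R_0^{-\gamma}U(p;B_{R_0})$. Put $w=N+|\na p|$. If $B'\subset B\subset B_1$ are balls of radii $r'$ and $r$, then
\be\label{doub}
w_B\le\Big(\fint_Bw^2\Big)^{1/2}\le C\Big(\frac r{r'}\Big)^\gamma w_{B'} .
\ee
Moreover,
\be\label{ainf}
w(B)\le Cw(E)\qquad\text{if }E\subset B\text{ and }|E|\ge|B|/16 .
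\ee
\end{lem}

\noindent\textbf{Proof:} For $x\in B_4$ and $r\le4$, put $V_r=(\fint_{B_r(x)}w^2)^{1/2}$. Lemma~\ref{three}, applied in $B_{R_0/2}(x)$, gives
\be\label{Vr}
V_r\le C(r/r')^\gamma V_{r'},\qquad0<r'\le r\le4 .
\ee
By \eqref{Vr}, followed by the Caccioppoli, Sobolev--Poincar\'e and H\"older inequalities,
\[
V_r\le CV_{r/2}\le C\Big(\fint_{B_r(x)}w^{6/5}\Big)^{5/6}\le C\,(w_{B_r(x)})^{2/3}\,V_r^{1/3}.
\]
Thus $V_r\le Cw_{B_r(x)}$, and \eqref{ainf} follows from Proposition~\ref{known}(1). If $x$ is the center of $B'$, then $B\subset B_{2r}(x)$, so \eqref{doub} follows from \eqref{Vr} and $V_{r'}\le Cw_{B'}$. \qed

\begin{defi}
A weight $w$ is admissible if $w=1+|\na p|$, where $p\in H^1(B_{16})$ solves \eqref{ell} with $|F|\le1$ and $U(p;B_{16})\le1$.
\end{defi}

An admissible weight satisfies \eqref{doub} with $\gamma=\gamma_1$, as well as \eqref{ainf}. In particular it is doubling in $B_1$. For a ball $B\subset B_1$ of radius $r$, it also satisfies
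\be\label{upper}
1\le w_B\le Cr^{-3/2}.
\ee

\section{Weighted Poincar\'e Inequalities}\label{poin}

The bounds of Lemma~\ref{wlem} do not by themselves provide a Poincar\'e inequality, so we use the equation a second time. If $\phi$ has small weighted energy, then $\phi\na p$ is almost the gradient of another solution, and that gradient cannot be small on a large part of a ball without being small on all of it.

\begin{lem}\label{iso}
There is an absolute constant $M\ge16$ with the following property. Let $w$ be admissible, let $B$ be a ball of radius $r$ with $MB\subset B_1$, and let $\phi\in H^1(MB)$. If $k_0<k_1$ and each of the sets $\{\phi\le k_0\}\cap B$ and $\{\phi\ge k_1\}\cap B$ has measure at least $|B|/16$, then
\be
(k_1-k_0)^2\,w(B)\le Cr^2\int_{MB}w|\na\phi|^2 .
\ee
\end{lem}

\noindent\textbf{Proof:} After truncation and an affine change of $\phi$, we have $k_0=0$, $k_1=1$ and $0\le\phi\le1$. We rescale space so that $B$ becomes $B_1$, keeping the values of $\na p$ and $F$ unchanged. Put
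\[
W=w_{B_1},\qquad\delta^2=\frac1W\int_{B_M}w|\na\phi|^2 .
\]
We must bound $\delta$ from below, and may assume it is finite. Until $M$ is fixed, $C$ is independent of $M$ and $C_M$ may depend on it.

\textit{Step 1.} We approximate $\phi\na p$ by the gradient of a solution. By \eqref{doub},
\be\label{growth}
\Big(\fint_{B_M}w^2\Big)^{1/2}\le CM^{\gamma_1}W .
\ee
H\"older's inequality then gives
\[
\|w\na\phi\|_{L^{6/5}(B_M)}\le C_M\|w\|_{L^2(B_M)}^{1/2}\|w^{1/2}\na\phi\|_{L^2(B_M)}\le C_M\delta W .
\]
In $B_M$ we have
\[
\curl(\phi\na p)=\na\phi\times\na p,\qquad\na\cdot(A\phi\na p)=(A\na p+F)\cdot\na\phi-\na\cdot(\phi F).
\]
As $L^{6/5}\subset H^{-1}$, Proposition~\ref{known}(2) provides $\psi_0$ with $\|\na\psi_0-\phi\na p\|_{L^2(B_M)}\le C_M\delta W$. The second identity then shows that $\na\cdot(A\na\psi_0)$ has norm at most $C_M(\delta W+1)$ in $H^{-1}(B_M)$. Let $\psi$ solve $\na\cdot(A\na\psi)=0$ in $B_M$ with $\psi-\psi_0\in H_0^1(B_M)$. We obtain
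\be\label{close}
\|\na\psi-\phi\na p\|_{L^2(B_M)}\le e,\qquad e=C_M(\delta W+1).
\ee

\textit{Step 2.} We compare the two level sets. By \eqref{growth} and \eqref{close}, $U(\psi;B_M)\le CM^{\gamma_1}W+e$. Lemma~\ref{wlem} therefore applies to $\psi$ with the larger exponent $\gamma_2$, with $R_0=M$, and with
\[
N=CM^{\gamma_1-\gamma_2}W+e .
\]
Using \eqref{ainf} for the weight $N+|\na\psi|$, and then \eqref{close}, we find
\[
\int_{B_1}|\na\psi|\le C\int_{B_1\cap\{\phi=0\}}(N+|\na\psi|)\le C(N+e).
\]
Using \eqref{ainf} for $w$, and \eqref{close} again, we get
\[
W\le C\int_{B_1\cap\{\phi=1\}}w\le C\Big(1+e+\int_{B_1}|\na\psi|\Big)\le CM^{\gamma_1-\gamma_2}W+C_M(\delta W+1).
\]
We fix $M$ so that $CM^{\gamma_1-\gamma_2}\le1/2$. Then $W\le C_1(\delta W+1)$ with an absolute constant $C_1$. Either $\delta\ge1/(2C_1)$, or $W\le2C_1$. In the second case, the ordinary Poincar\'e inequality and $w\ge1$ give
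\[
C^{-1}\le\int_{B_1}|\na\phi|^2\le\delta^2W\le2C_1\delta^2 .
\]
In both cases $\delta$ is bounded below. \qed

\medskip
A median of $\phi$ on $B$ is a number $m_B$ such that $\{\phi\le m_B\}$ and $\{\phi\ge m_B\}$ each contain at least half of $B$. We put $L=4M+1$.

\begin{thm}\label{Poincare}
Let $w$ be admissible and let $B$ be a ball of radius $r$ with $LB\subset B_1$. For $\phi\in H^1(LB)$,
\be\label{P}
\int_B|\phi-m_B|^2(w+w_B)\le Cr^2\int_{LB}w|\na\phi|^2 .
\ee
\end{thm}

\noindent\textbf{Proof:} For $y\in B$ and $j\ge0$, let $r_j=2^{1-j}r$, $B^j=B_{r_j}(y)$, and
\[
E_j(y)=\frac1{w(B^j)}\int_{MB^j}w|\na\phi|^2 .
\]
The ball $B$ occupies one eighth of $B^0$, and $B^{j+1}$ occupies one eighth of $B^j$. Lemma~\ref{iso} thus gives
\[
|m_B-m_{B^0}|\le Cr_0E_0(y)^{1/2},\qquad|m_{B^{j+1}}-m_{B^j}|\le Cr_jE_j(y)^{1/2}.
\]
Since $|m_{B^j}-\phi(y)|\le2\fint_{B^j}|\phi-\phi(y)|$, the medians converge to $\phi(y)$ at Lebesgue points. Hence
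\be\label{chain}
|\phi(y)-m_B|\le Cr\sum_{j\ge0}2^{-j}E_j(y)^{1/2}\qquad\text{for a.e. }y\in B .
\ee
If $|y-z|<Mr_j$, then $w(B_{Mr_j}(z))\le Cw(B_{r_j}(y))$ by doubling. Also $w(B^j)\ge C^{-1}2^{-j\gamma_1}w_B|B^j|$ by \eqref{doub}. Fubini's theorem therefore yields
\be\label{fub}
\int_BE_j\,w\le C\int_{LB}w|\na\phi|^2,\qquad\int_BE_j\,w_B\le C2^{j\gamma_1}\int_{LB}w|\na\phi|^2 .
\ee
Because $\gamma_1<2$, Minkowski's inequality applied to \eqref{chain} gives \eqref{P}. \qed

\begin{cor}\label{FK}
Let $w$ be admissible and let $B$ be a ball of radius $r$ with $3LB\subset B_1$. For $\phi\in H^1_0(B)$,
\be
\int_B\phi^2(w+w_B)\le Cr^2\Big(\frac{|\{\phi\ne0\}|}{|B|}\Big)^{1/2}\int_Bw|\na\phi|^2 .
\ee
\end{cor}

\noindent\textbf{Proof:} Extend $\phi\not\equiv0$ by zero, and define $s<2r$ by $|B_s|=3|\{\phi\ne0\}|$. The median of $\phi$ vanishes on every ball of radius $s$. Cover $B$ by such balls $B'$, centered in $B$, whose dilates $LB'$ have bounded overlap. By \eqref{doub}, $w_B\le C(r/s)^{\gamma_1}w_{B'}$. Summing \eqref{P} over the cover gives the estimate with constant $Cr^2(s/r)^{2-\gamma_1}$. This suffices, since $2-\gamma_1\ge3/2$. \qed

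\section{H\"older Continuity for the Linear Equation}\label{holder}

Let $w$ be measurable on $B_1\times(t_1,t_2)$, and suppose that $w(\cdot,t)$ is the restriction of an admissible weight for a.e. $t$. Nothing else is assumed about its dependence on time. We consider
\be\label{lin}
\pa_tc-\na\cdot(D\na c)+b\cdot\na c=f\qquad\text{in }B_1\times(t_1,t_2),
\ee
where the coefficients are measurable, $D$ is symmetric, and
\be\label{coef}
\Lambda^{-1}wI\le D\le\Lambda wI,\qquad|b|\le\Lambda w,\qquad|f|\le N .
\ee
By a solution we mean a bounded distributional solution with $w^{1/2}\na c\in L^2$. We always take the representative that is weakly continuous in time. Although $D$ is unbounded, the chain rule holds, as we verify in Appendix B.

\begin{lem}\label{chainrule}
Let $c$ be a solution of \eqref{lin}, let $H$ have a Lipschitz derivative on an interval containing the range of $c$, and let $\eta\in C_c^\infty(B_1)$. For $t_1<s<t<t_2$,
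\[
\int H(c)\eta\,\Big|_s^t=\int_s^t\!\!\int\Big(-D\na c\cdot\na\big(H'(c)\eta\big)+(f-b\cdot\na c)H'(c)\eta\Big).
\]
\end{lem}

\begin{thm}\label{Holder}
There is $\beta=\beta(\Lambda)>0$ such that every solution of \eqref{lin} with $|c|\le1$ satisfies, for each $\delta>0$,
\be
\|c\|_{C^\beta(B_{1/2}\times(t_1+\delta,t_2))}\le C(\Lambda,N,\delta).
\ee
\end{thm}

\noindent\textbf{Proof:} In Steps 1--3, constants depend only on $\Lambda$.

\textit{Step 1.} We define the cylinders. Fix $x_0\in B_{1/2}$ and $t_0\in(t_1+\delta,t_2)$, and let $r\le r_*=\min\{1/(6L),\sqrt\delta\}$. Put $W_r(t)=\fint_{B_r(x_0)}w(\cdot,t)$, and define $T(r)$ and $Q_r$ by
\[
\int_{t_0-T(r)}^{t_0}W_r(t)\,dt=r^2,\qquad Q_r=B_r(x_0)\times(t_0-T(r),t_0).
\]
By \eqref{upper},
\be\label{Tr}
C^{-1}r^{7/2}\le T(r)\le r^2 .
\ee
We use the variables
\[
y=\frac{x-x_0}r,\qquad\tau=-\frac1{r^2}\int_t^{t_0}W_r(s)\,ds ,
\]
in which $Q_r$ becomes $B_1\times(-1,0)$. The equation keeps the form \eqref{lin}, \eqref{coef}, with $w$ replaced by $\widehat w=w/W_r$ and $N$ by $Nr^2$. We keep the names $D$ and $b$. The mean of $\widehat w$ on $B_1$ equals one at a.e. time.

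Let $a=1/(2L)$. By \eqref{doub}, for $\theta\in(0,1)$,
\[
\int_{t_0-T(\theta r)}^{t_0}W_r\,dt\le C\theta^{-\gamma_1}\int_{t_0-T(\theta r)}^{t_0}W_{\theta r}\,dt=C\theta^{2-\gamma_1}r^2 .
\]
We fix $\theta\le a/2$ with $C\theta^{2-\gamma_1}\le1/2$. In the new variables,
\be\label{nest}
Q_{\theta r}\subset B_{a/2}\times(-1/2,0).
\ee
We claim that there is $\sigma=\sigma(\Lambda)\in(0,1/2)$ such that the essential oscillations satisfy
\be\label{oscdecay}
\osc_{Q_{\theta r}}c\le(1-\sigma)\osc_{Q_r}c+Nr^2 .
\ee
Let $\omega=\osc_{Q_r}c$. By \eqref{nest} we may assume $\omega>Nr^2$. Choose $\eta_1\in C_c^\infty(B_a)$ with $\int\eta_1^2=1$. Replacing $c$ by $-c$ if necessary, we may assume that the set where $c(\cdot,-1)\ge m+\omega/2$ has measure at least $1/2$ for $\eta_1^2\,dy$, where $m=\essinf_{Q_r}c$. The function
\[
v=\frac{c-m+Nr^2(\tau+1)}\omega
\]
takes values in $[0,2]$ and solves the equation with a bounded nonnegative right hand side.

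\textit{Step 2.} We show that $v$ is rarely close to zero. Let $\lambda\ge4$, $\epsilon=e^{-\lambda}$ and $\ell=-\log(v+\epsilon)$, so that $-\log3\le\ell\le\lambda$. For $\eta\in C_c^\infty(B_1)$, Lemma~\ref{chainrule} gives
\[
\frac d{d\tau}\int\ell\eta^2\le-\int\eta^2D\na\ell\cdot\na\ell-2\int\eta\,D\na\ell\cdot\na\eta-\int\eta^2b\cdot\na\ell .
\]
By Young's inequality,
\be\label{log}
\frac d{d\tau}\int\ell\eta^2+\frac1{2\Lambda}\int\widehat w|\na\ell|^2\eta^2\le C\int\widehat w(|\na\eta|^2+\eta^2)\le C\|\eta\|_{C^1}^2 .
\ee
Put $\bar\ell(\tau)=\int\ell\eta_1^2$. The choice of sign gives $\bar\ell(-1)\le\lambda/2+\log2$. Taking $\eta=\eta_1$ in \eqref{log}, we get
\be\label{meanlog}
\bar\ell(\tau)\le\lambda/2+C,\qquad-1\le\tau\le0 .
\ee
Taking instead $\eta=1$ on $B_{1/2}$, we get $\int_{-1}^0\int_{B_{1/2}}\widehat w|\na\ell|^2\le C\lambda$.

We apply Theorem~\ref{Poincare} on $B_a$, noting that $LB_a=B_{1/2}$ and that $\widehat w_{B_a}\ge C^{-1}$ by \eqref{doub}. The median can be replaced by $\bar\ell$, since $|\bar\ell-m_{B_a}|^2\le C\int_{B_a}|\ell-m_{B_a}|^2$. Thus
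\[
\int_{-1}^0\!\int_{B_a}(1+\widehat w)|\ell-\bar\ell|^2\le C\lambda .
\]
For large $\lambda$, \eqref{meanlog} shows that $\ell-\bar\ell\ge\lambda/8$ wherever $\ell>3\lambda/4$. Consequently
\be\label{small}
\int_{-1}^0\!\int_{B_a\cap\{\ell>3\lambda/4\}}(1+\widehat w)\le\frac C\lambda .
\ee

\textit{Step 3.} We obtain a pointwise bound. The function $z=1-\epsilon^{-3/4}(v+\epsilon)$ solves the equation with a nonpositive right hand side. It satisfies $z\le1$, and $\{z>0\}=\{\ell>3\lambda/4\}$. For $j\ge0$ set
\[
z_j=\big(z-\tfrac12+2^{-j-1}\big)_+,\qquad\theta_j=\tfrac12+2^{-j-1},\qquad P_j=B_{a\theta_j}\times(-\theta_j,0),
\]
and $Y_j=\iint_{P_j}(1+\widehat w)z_j^2$. By \eqref{small}, $Y_0\le C/\lambda$. Let $0\le\zeta_j\le1$ be a product of cutoffs in $y$ and $\tau$ that equals $1$ on $P_{j+1}$, vanishes near the parabolic boundary of $P_j$, and has first derivatives bounded by $C2^j$. Lemma~\ref{chainrule} and Young's inequality give
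\[
\sup_\tau\int(\zeta_jz_j)^2+\iint\widehat w\,|\na(\zeta_jz_j)|^2\le C4^jY_j .
\]
The function $\phi=(\zeta_jz_j-2^{-j-2})_+$ equals $z_{j+1}$ on $P_{j+1}$. By Chebyshev's inequality, $|\{\phi(\cdot,\tau)\ne0\}|\le C16^jY_j$ for every $\tau$. Applying Corollary~\ref{FK} at each time and integrating, we find
\[
Y_{j+1}\le C(16^jY_j)^{1/2}\,4^jY_j=C16^jY_j^{3/2}.
\]
The constant does not depend on $\lambda$. We fix $\lambda=\lambda(\Lambda)$ so large that $Y_j\to0$. Then $z\le1/2$ on $B_{a/2}\times(-1/2,0)$, that is,
\[
v\ge\sigma:=\tfrac12\epsilon^{3/4}-\epsilon>0
\]
there. In view of \eqref{nest}, this proves \eqref{oscdecay}.

\textit{Step 4.} We iterate. Since $\theta^2<1/2<1-\sigma$, the bound \eqref{oscdecay} implies $\osc_{Q_r}c\le C(\Lambda,N)(1-\sigma)^k$ for $r=\theta^kr_*$. By \eqref{Tr}, $Q_r$ contains $B_r(x_0)\times(t_0-C^{-1}r^{7/2},t_0)$. As $(x_0,t_0)$ is arbitrary, the H\"older estimate follows. \qed

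\section{Regularity of Solutions for Arbitrary Viscosity}\label{regu}

In this section \eqref{ratio} is not assumed. We say that a function $\widetilde c$ with values in $[0,1]$ has \emph{moderate contrast at scale $r_0$} on $(t_1,t_2)$ if
\be\label{contrast}
\esssup_{B\cap\Om}\mu(\widetilde c(\cdot,t))\le\tfrac53\,\essinf_{B\cap\Om}\mu(\widetilde c(\cdot,t))
\ee
for a.e. $t\in(t_1,t_2)$ and all balls $B$ of radius $r_0$ that meet $\Om$.

\begin{prop}\label{globalH}
Let $\widetilde c$ have moderate contrast at scale $r_0$ on $(t_1,t_2)$, and let $c$ be a weak solution of \eqref{conc} with velocity $u=u[\widetilde c]$. Then for $\delta>0$,
\[
\|c\|_{C^\beta(\bO\times[t_1+\delta,t_2])}\le C .
\]
Here $\beta>0$ depends only on the structure and $r_0$, and $C$ depends on these and on $\delta$. If $t_1=0$ and $c_0$ is regular, one may take $\delta=0$, with $C$ depending also on $\|c_0\|_{C^2}$.
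\end{prop}

\noindent\textbf{Proof:} Let $\pi$ solve $\Delta\pi=q$, $\pa_\nu\pi=0$. Its gradient is bounded. The pressure satisfies
\be\label{weakp}
\int_\Om\Big(\frac K{\mu(\widetilde c)}\na p+F_0\Big)\cdot\na\varphi=0\quad\text{for all }\varphi\in H^1(\Om),\qquad F_0=\na\pi-\frac{\rho(\widetilde c)}{\mu(\widetilde c)}Kg ,
\ee
and $F_0$ is bounded in terms of the structure.

Fix $x_*\in\bO$. We choose smooth coordinates $x=X(y)$ with $X(0)=x_*$ and $\na X(0)\na X(0)^T=K(x_*)$. If $x_*\in\pa\Om$, we also require that $\Om$ correspond locally to $\{y_3>0\}$. This is achieved by a linear change of variables, a rotation, and the flattening of a graph. Let $J=|\det\na X|$. In \eqref{weakp}, the matrix $K$ is replaced by $J(0)\widetilde K$, where
\[
\widetilde K=\frac J{J(0)}(\na X)^{-1}K(\na X)^{-T},\qquad\widetilde K(0)=I .
\]
We work in a ball or half ball on which $|\widetilde K-I|\le0.002$, and whose image lies in $B_{r_0}(x_*)$. Let $\bar a(t)$ be the midpoint of the essential infimum and supremum of $1/\mu(\widetilde c)$ there. By \eqref{contrast},
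\[
\Big|\frac1{\bar a\,\mu(\widetilde c)}-1\Big|\le\frac{5/3-1}{5/3+1}=\frac14 .
\]
After division by $J(0)\bar a(t)$, the pressure equation takes the form \eqref{ell}, with $A=\widetilde K/(\bar a\mu(\widetilde c))$ and bounded $F$.

In the weak form of \eqref{conc} we replace the test function $\varphi$ by $\varphi/(J\Phi)$. We obtain \eqref{lin} with coefficients
\[
\widetilde D=\Phi^{-1}(\na X)^{-1}D(u)(\na X)^{-T},\quad b=\Phi^{-1}(\na X)^{-1}u-\widetilde D\na\log(J\Phi),\quad f=\Phi^{-1}q^+(\widehat c-c).
\]
In the boundary case, let $S=\operatorname{diag}(1,1,-1)$. We extend $p,c,f$ evenly across $y_3=0$, the vectors by $F\mapsto SF$, $b\mapsto Sb$, and the matrices by $A\mapsto SAS$, $\widetilde D\mapsto S\widetilde DS$. The test functions need not vanish on $y_3=0$, so both equations hold in the full ball, with the same bounds.

We now dilate this ball to $B_{16}$. In view of \eqref{L2}, we can divide $p$ and $F$ by a fixed constant so that $w=1+|\na p|$ is admissible for a.e. $t$. By \eqref{darcy}, $w$ is comparable to $1+|u|$, so \eqref{Dbound} gives \eqref{coef}. Theorem~\ref{Holder} applies, and a finite covering of $\bO$ proves the first assertion.

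If $t_1=0$ and $c_0$ is regular, we put $c=c_0$ for $-1<t<0$. For these times we set $p=0$, $F_0=0$ and $u=0$, replace $D(u)$ by $I$, and take $-\Delta c_0$ as the right hand side of \eqref{conc}. The weak formulation then holds on $(-1,t_2)$. The preceding argument applies on this longer interval, with $w=1$ for negative times, and only $N$ depends on $c_0$. \qed

\begin{thm}\label{criterion}
Let $c$ be a weak solution of \eqref{darcy}--\eqref{bc} that has moderate contrast at some scale $r_0>0$ on $(t_1,t_2)$. Then $c$, $\na c$ and $u$ are H\"older continuous on $\bO\times[t_1+\delta,t_2]$ for every $\delta>0$. The bounds depend only on the structure, $r_0$ and $\delta$. If $t_1=0$ and $c_0$ is regular, one may take $\delta=0$, with bounds depending also on $\|c_0\|_{C^2}$.
\end{thm}

\noindent\textbf{Proof:} Proposition~\ref{globalH}, with $\widetilde c=c$, bounds $c$ in $C^\beta$. By Proposition~\ref{known}(3), $u(\cdot,t)$ is bounded in $C^\beta(\bO)$. By \eqref{stab}, $u$ is H\"older continuous in time with values in $L^2$, and interpolation shows that it is H\"older continuous in $(x,t)$. The same is true of $D(u)$, since $D$ is Lipschitz. We divide \eqref{conc} by $\Phi$ and apply Proposition~\ref{known}(4) on time intervals of length at most one. \qed

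\begin{rem}
A function that is continuous on $\bO\times[t_1,t_2]$ has moderate contrast at some scale. Hence continuous weak solutions are regular for every viscosity law.
\end{rem}

\section{Existence and Uniqueness of Global Solutions}\label{glob}

\begin{thm}\label{main}
Assume \eqref{ratio}, and let $c_0$ be measurable with values in $[0,1]$.
\begin{enumerate}
\item The problem \eqref{darcy}--\eqref{bc} has a global weak solution.
\item There is $\beta>0$ such that every global weak solution satisfies, for each $\delta>0$,
\be\label{mainbound}
\|c\|_{C^\beta(\bO\times[\delta,\infty))}+\|\na c\|_{C^\beta(\bO\times[\delta,\infty))}+\|u\|_{C^\beta(\bO\times[\delta,\infty))}\le C_\delta ,
\ee
where $\beta$ and $C_\delta$ depend only on the structure, and $C_\delta$ also on $\delta$.
\item If $c_0$ is regular, then $c$, $\na c$ and $u$ are H\"older continuous up to $t=0$, and the weak solution is unique. Two solutions with regular initial data obey
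\be\label{L2stab}
\|c_1(t)-c_2(t)\|_{L^2}\le Ce^{Ct}\|c_1(0)-c_2(0)\|_{L^2},
\ee
where $C$ depends on the structure and on the $C^2$ norms of the data.
\end{enumerate}
\end{thm}

\noindent\textbf{Proof:} Under \eqref{ratio}, every function with values in $[0,1]$ has moderate contrast at scale one. Theorem~\ref{criterion} therefore gives (2) and the regularity asserted in (3).

\textit{Step 1.} We prove uniqueness. Let $c_1,c_2$ be weak solutions on $(0,T)$ with regular initial data. Their velocities and gradients are bounded. The difference $h=c_1-c_2$ satisfies
\[
\Phi\pa_th+u_1\cdot\na h-\na\cdot(D(u_1)\na h)+q^+h=\na\cdot\big((D(u_1)-D(u_2))\na c_2\big)-(u_1-u_2)\cdot\na c_2 .
\]
We test with $h$ and use \eqref{stab} together with the Lipschitz continuity of $D$. This yields
\[
\frac d{dt}\int_\Om\Phi h^2+C^{-1}\|\na h\|_{L^2}^2\le C\|h\|_{L^2}\big(\|\na h\|_{L^2}+\|h\|_{L^2}\big).
\]
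Young's and Gronwall's inequalities give \eqref{L2stab}.

\textit{Step 2.} We prove existence for regular $c_0$. Fix $T>0$, let $\beta$ be the exponent of Proposition~\ref{globalH} for $r_0=1$, and consider the closed convex set
\[
\mathcal K=\{\widetilde c\in C^{\beta/2}(\bO\times[0,T]):\ 0\le\widetilde c\le1\}.
\]
For $\widetilde c\in\mathcal K$, the velocity $u[\widetilde c]$ is bounded, by Proposition~\ref{known}(3). With this velocity, \eqref{conc} is a linear uniformly parabolic equation. It has a unique weak solution $c=\mathcal T\widetilde c$, and $0\le c\le1$ by the maximum principle. Proposition~\ref{globalH} bounds $c$ in $C^\beta$ independently of $\widetilde c$. Hence $\mathcal T$ maps $\mathcal K$ into a compact subset of $\mathcal K$.

If $\widetilde c_n\to\widetilde c$ in $\mathcal K$, the velocities are uniformly bounded and converge in $L^2$ by \eqref{stab}. The functions $\mathcal T\widetilde c_n$ are bounded in $L^2(0,T;H^1)$, and each of their limit points solves the linear problem for $\widetilde c$. Thus $\mathcal T$ is continuous, and Schauder's theorem provides a fixed point. By Step 1, the solutions obtained for different $T$ agree.

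\textit{Step 3.} We treat general $c_0$. Let $c_{0,n}\to c_0$ in $L^2$ be regular data, and let $c_n$, $u_n$ be the corresponding solutions. Testing \eqref{conc} with $c_n$ gives
\be\label{energy}
\int_0^T\!\!\int_\Om(1+|u_n|)|\na c_n|^2\le C(1+T).
\ee
By \eqref{mainbound}, along a subsequence $c_n$, $\na c_n$ and $u_n$ converge locally uniformly on $\bO\times(0,\infty)$. The limit satisfies $u=u[c]$, and it satisfies \eqref{energy} by Fatou's lemma. By \eqref{L2} and \eqref{energy},
\[
\int_0^\delta\!\!\int_\Om(1+|u_n|)|\na c_n|\le C\sqrt\delta\qquad\text{for }\delta\le1 ,
\]
uniformly in $n$. We can therefore pass to the limit in the weak formulation. \qed

\medskip
In the absence of wells, the uniform bound determines the long time behavior.

\begin{cor}
Assume \eqref{ratio} and $q^\pm=0$. Let $\bar c=\int_\Om\Phi c_0/\int_\Om\Phi$. There are $C,\kappa>0$, depending only on the structure, such that every global weak solution satisfies
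\[
\|c(t)-\bar c\|_{C^1(\bO)}+\|u(t)\|_{L^\infty}\le Ce^{-\kappa t},\qquad t\ge1 .
\]
\end{cor}

\noindent\textbf{Proof:} The integral $\int_\Om\Phi c$ is conserved. Testing \eqref{conc} with $c-\bar c$ for $t\ge1$ and using Poincar\'e's inequality, we see that $\|c-\bar c\|_{L^2}$ decays exponentially. Since $u[\bar c]=0$, so does $\|u\|_{L^2}$, by \eqref{stab}. We conclude by interpolation with \eqref{mainbound}. \qed

\begin{rem}
We do not know whether Theorem~\ref{main} holds without \eqref{ratio}. Lemma~\ref{three} is a quantitative form of unique continuation, and unique continuation fails for general uniformly elliptic equations with rough coefficients in three dimensions \cite{Mil}. The general case should therefore require further use of the coupling between $\mu(c)$ and \eqref{conc}.
\end{rem}

\section{Appendix A}

\noindent\textbf{Proof of Proposition~\ref{mellin}:} By mollification we may assume that $\psi$ and $G$ are smooth. Put $\alpha=1+\gamma$ and $x=e^y\omega$, with $y\in\R$ and $\omega\in\mathbb S^2$. Write
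\[
\psi=e^{\alpha y}f,\qquad G=e^{\gamma y}(g_0\,\omega+g'),
\]
where $g'$ is tangent to the sphere. The function $f$ vanishes for $y$ near $-\infty$ and decays exponentially as $y\to\infty$. We have
\[
\|\na\psi\|_\gamma^2=\iint\big(|(\pa_y+\alpha)f|^2+|\na_\omega f|^2\big)\,dy\,d\omega,\qquad\|G\|_\gamma^2=\iint\big(g_0^2+|g'|^2\big)\,dy\,d\omega ,
\]
and the equation becomes
\[
(\pa_y+\alpha+1)(\pa_y+\alpha)f+\Delta_\omega f=(\pa_y+\alpha+1)g_0+\na_\omega\cdot g'.
\]
We take the Fourier transform in $y$, with dual variable $\xi$, and set $s=\alpha+i\xi$. We then project on a normalized spherical harmonic $Y$ with eigenvalue $\lambda=l(l+1)$. This gives
\[
\big(s(s+1)-\lambda\big)\widehat f=(s+1)\widehat g_0-\sqrt\lambda\,\widehat g_1 ,
\]
where $g_1$ is the component of $g'$ along $\lambda^{-1/2}\na_\omega Y$, and $g_1=0$ if $l=0$. The fields $\lambda^{-1/2}\na_\omega Y$ are orthonormal. By the Cauchy--Schwarz inequality,
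\[
(|s|^2+\lambda)|\widehat f|^2\le\Gamma\,\big(|\widehat g_0|^2+|\widehat g_1|^2\big),\qquad\Gamma=\frac{(|s|^2+\lambda)(|s+1|^2+\lambda)}{|s(s+1)-\lambda|^2}.
\]
The numerator of $\Gamma$ equals $|s(s+1)-\lambda|^2+\lambda(2\alpha+1)^2$. Also
\[
|s(s+1)-\lambda|=|s-l|\,|s+l+1|\ge|\alpha-l|(\alpha+l+1)=|\alpha(\alpha+1)-\lambda| .
\]
For $\alpha\in\{1.42,1.43\}$ we have $3.436\le\alpha(\alpha+1)\le3.475$ and $(2\alpha+1)^2\le14.9$. Hence $\Gamma=1$ for $l=0$. For $l=1$, $l=2$ and $l\ge3$, the quantity $\Gamma-1$ is at most
\[
\frac{2\cdot14.9}{1.436^2}<14.5,\qquad\frac{6\cdot14.9}{2.525^2}<14.1,\qquad\frac{12\cdot14.9}{8.5^2}<2.5,
\]
respectively. Thus $\Gamma\le15.5$, and the proposition follows from Plancherel's theorem and Bessel's inequality. \qed

\section{Appendix B}

\noindent\textbf{Proof of Lemma~\ref{chainrule}:} Let $J_\epsilon$ be convolution in space with an even mollifier supported in $B_\epsilon$. Let $w$ be admissible and $\phi\in H^1(B_1)$. The gradient of the mollifier has mean zero, so Theorem~\ref{Poincare} gives
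\[
|\na J_\epsilon\phi(y)|^2\le\frac C{\epsilon^2}\fint_{B_\epsilon(y)}|\phi-m_{B_\epsilon(y)}|^2\le\frac C{w(B_\epsilon(y))}\int_{B_{L\epsilon}(y)}w|\na\phi|^2 .
\]
We multiply by $w(y)$ and integrate, using doubling as in \eqref{fub}. For a compact set $E\subset B_1$ and small $\epsilon$, we obtain
\be\label{moll}
\int_Ew|\na J_\epsilon\phi|^2\le C\int_{B_1}w|\na\phi|^2 .
\ee

The functions $D\na c$ and $b\cdot\na c$ are locally integrable, so $J_\epsilon c$ is absolutely continuous in time. With $\varphi_\epsilon=J_\epsilon\big(H'(J_\epsilon c)\eta\big)$, we have
\be\label{molleq}
\int H(J_\epsilon c)\eta\,\Big|_s^t=\int_s^t\!\!\int\big(-D\na c\cdot\na\varphi_\epsilon+(f-b\cdot\na c)\varphi_\epsilon\big).
\ee
The functions $\varphi_\epsilon$ are uniformly bounded and converge in $L^2$ to $H'(c)\eta$. Two applications of \eqref{moll} at each time show that $\na\varphi_\epsilon$ is bounded in $L^2(w\,dx\,dt)$. It therefore converges weakly in this space to $\na(H'(c)\eta)$. Since $w^{-1}D\na c\in L^2(w\,dx\,dt)$, we can let $\epsilon\to0$ in \eqref{molleq}. \qed

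\end{document}
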